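# Optimal auctions with risk-averse bidders: two payments per bid suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of the revenue-maximizing auction when bidders are risk averse and their utility for money is nonlinear. Values are independent and bounded, with otherwise arbitrary distributions. Bidders may be asymmetric. Each has nonincreasing absolute risk aversion and may weight probabilities pessimistically, which covers expected utility, rank-dependent utility and constant risk aversion. We prove that an optimal auction exists, that the constraints against overstating one's value do not affect the optimal revenue, and that each bid needs only two payments, one for winning and one for losing. The proof does not use the first-order approach. In two applications, we find that: (i) with expected utility and finitely many values, the optimal auction maximizes risk-adjusted virtual values, yet may sell less often to a higher value; and (ii) whether full insurance is optimal depends on a comparison between the curvature of utility and the distortion of probabilities.

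## 1 Introduction

We study how to sell to risk-averse bidders with independent private values. Myerson (1981) solved the risk-neutral problem without assuming symmetry or regularity. The theory for risk-averse bidders is much less complete. Matthews (1983) and Maskin and Riley (1984) treat symmetric expected-utility bidders. They replace incentive compatibility by a first-order condition and justify this under further assumptions, since constraints between distant types can matter (Moore, 1984). Outside expected utility, optimal auctions are known when utility is linear in money (Bose et al., 2006; Gershkov et al., 2022; Andreyanov et al., 2026). These two branches give opposite advice: the first leaves bidders exposed to risk, and the second insures them fully. Ahn et al. (2026, footnote 2) note that design with a nonlinear utility index remains poorly understood, even under expected utility.

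We ask what the optimal auction looks like when no first-order approach is available. Risk is a screening instrument, so the seller might want payments to depend on rivals' bids or on her own coin flips. We show that she never needs either, provided absolute risk aversion is nonincreasing. It is optimal to offer a menu in which each bid names an entry fee, possibly negative, and a price paid on winning.

Our first contribution is this structure theorem (Theorem 1). It holds for any number of asymmetric bidders, all bounded value distributions and all downward-closed supply constraints. It allows a concave utility index together with probability weighting, a combination that neither branch covers. The theorem also shows that the seller would gain nothing if bidders were unable to overstate their values.

The proof has three parts. We first replace each payment lottery by two payments without tempting any higher type (Proposition 1). This may tempt lower types, and the usual repair by ironing is unavailable because optimal allocations need not be monotone. We therefore rearrange winning probabilities among the types of a single bidder, which her rivals cannot detect, and show that an optimal rearrangement satisfies every incentive constraint (Proposition 2). A sampling argument then extends the conclusion from finite to arbitrary distributions (Proposition 3).

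Our second contribution consists of two applications. For expected utility with finitely many values, we give an exact revenue formula and necessary and sufficient optimality conditions in terms of virtual values (Proposition 4). In an explicit example, every optimal mechanism sells less often to the middle value than to the lowest. For bidders who also weight probabilities, we give one condition under which full insurance is exactly optimal despite concave utility, and a local converse (Proposition 5). The two branches of the literature are the extreme cases of this comparison.

Section 2 sets out the model, and Section 3 states and proves the theorem. Section 4 contains the applications. Section 5 reviews earlier work and the limits of our results.

## 2 Model

### 2.1 Agents and preferences

A risk-neutral seller with no costs faces $n\ge1$ bidders. She chooses a set of winners from a family $\mathcal S$ that contains all singletons and is closed under taking subsets. The sale of one object is the leading case.

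Bidder $i$ has a value $v_i$ drawn from a distribution $F_i$ on $[0,\bar v]$. She also observes a payoff-irrelevant uniform variable $s_i\in[0,1]$, which lets her play a mixed strategy. All these variables are independent. Her type is $\theta_i=(v_i,s_i)\in\operatorname{supp}F_i\times[0,1]$.

Her payoff is $Z=v_iI-t$, where $I$ indicates winning and $t$ is her payment. She evaluates it by
$$V_i(Z)=\rho_i\big(u_i(Z)\big).$$
We drop the index $i$ when only one bidder is involved. The following assumptions are maintained for every bidder.

**Assumption U (Utility).** *The index $u$ is continuously differentiable on $(-\omega,\infty)$, where $\bar v<\omega\le\infty$, and $u(0)=0$. The derivative $u'$ is positive, nonincreasing and log-convex. If $\omega<\infty$, then $u'(z)\to\infty$ as $z\downarrow-\omega$.*

Log-convexity of $u'$ is nonincreasing absolute risk aversion. The assumption covers linear utility, constant absolute risk aversion, and constant relative risk aversion with initial wealth $\omega>\bar v$.

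**Assumption W (Weighting).** *There is a nonempty set $\Lambda$ of nonincreasing probability densities on $(0,1)$ such that*
$$\rho(Y)=\inf_{\lambda\in\Lambda}\int_0^1\lambda(\tau)\,q_Y(\tau)\,d\tau ,$$
*where $q_Y$ is the quantile function of $Y$. The function $g(x):=\inf_{\lambda\in\Lambda}\int_{1-x}^1\lambda$ is continuous on $[0,1]$.*

Thus $g(x)$ is the weight given to the better of two outcomes when its probability is $x$.

**Example 1.**

(a) $\Lambda=\{1\}$ gives expected utility, with $g(x)=x$.

(b) A singleton $\Lambda$ gives rank-dependent utility with convex weighting (Quiggin, 1982).

(c) A linear $u$ gives risk-averse preferences with constant risk aversion (Gershkov et al., 2022).

(d) $\Lambda=\{\lambda:\int\lambda\log\lambda\le\eta\}$ gives maxmin expected utility over a relative entropy ball (Hansen and Sargent, 2001). Here the ball perturbs all the randomness that the bidder faces, including the seller's coin flips. □

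### 2.2 Mechanism design

We consider static mechanisms. A bidder sends one message and evaluates it by the distribution of her final payoff. She observes any randomization that she uses before choosing the message. The revelation principle then lets us work with direct mechanisms.

A *mechanism* is a measurable map from the reported types and a uniform random variable drawn by the seller to a winner set in $\mathcal S$ and a vector of payments. Payments are bounded, and those of bidder $i$ are at most some constant less than $\omega_i$.

Against truthful rivals, a report $\theta'$ gives the bidder a *lottery* $(I,t)$. Write $U(\theta'\mid v)=V(vI-t)$ for its utility to a bidder with value $v$.

**Definition 1.** A mechanism is *feasible* if, for every bidder and all her types $\theta=(v,s)$ and $\theta'=(v',s')$,
$$U(\theta\mid v)\ge0\quad\text{and}\quad U(\theta\mid v)\ge U(\theta'\mid v).$$
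It is *downward feasible* if the second inequality is required only when $v'\le v$.

**Optimal Auction Problem (P).** Maximize expected revenue over feasible mechanisms.

## 3 Main Result

### 3.1 Statement

A *contract* $c=(x,p,l)$ is a lottery in which the bidder wins with probability $x$ and then pays $p$, and otherwise receives $l$. Equivalently, she pays the entry fee $-l$, and the price $p+l$ on winning. Its expected revenue is $r(c)=xp-(1-x)l$.

At value $v$, the winning payoff is $w=v-p$, and the utility of the contract is
$$V(c,v)=\min\{u(w),u(l)\}+g(x)\big(u(w)-u(l)\big)^++g(1-x)\big(u(l)-u(w)\big)^+ .$$
This is continuous in $(c,v)$. We call $c$ *proper at $v$* if $w\ge l$. In that case, for all $d\ge0$,
$$V(c,v+d)=g(x)u(w+d)+(1-g(x))u(l)=V(c,v)+g(x)\Delta_d(w),\tag{1}$$
where $\Delta_d(w):=u(w+d)-u(w)$ is nonnegative and nonincreasing in $w$.

**Definition 2.** A mechanism is a *win–lose auction* if each report $(v,s)$ of each bidder yields a contract that is proper at $v$. It is a *full insurance auction* if, in addition, $w=l$ for every report.

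**Theorem 1.** *Suppose Assumptions U and W hold.*

*(i) There is a feasible win–lose auction whose revenue is at least that of every downward feasible mechanism. In particular, it solves problem (P), and it solves the following problem, which therefore has the same value.*

**Reduced Problem (R).** *Maximize expected revenue over downward feasible win–lose auctions.*

*(ii) If $u_i$ is strictly concave, then in every solution of (P), almost every type of bidder $i$ receives a contract that is proper at her value.*

*Proof.* See Section 3.2. □

In problem (R) the seller chooses three numbers for each type, in place of an arbitrary lottery. By (1), every incentive constraint has the form
$$U(\theta'\mid v')\ \ge\ U(\theta\mid v)+g(x)\,\Delta_{v'-v}(w)\qquad(v'\ge v),$$
where $x$ and $w$ belong to the contract of $\theta=(v,s)$.

### 3.2 Proof

The first step concerns a single type.

**Proposition 1 (Reduction to a contract).** *Let $(I,t)$ be a lottery with $t$ bounded and $\sup t<\omega$, and let $v\in[0,\bar v]$ satisfy $V(vI-t)\ge0$. There is a contract $c$, proper at $v$ and with $x=\mathbb E I$, such that*

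*(a) $V(c,v)=V(vI-t)$;*

*(b) $V(c,v')\le V(v'I-t)$ for all $v'\ge v$;*

*(c) $r(c)\ge\mathbb Et$.*

*If $u$ is strictly concave, then (c) is strict unless $(I,t)$ is already a contract proper at $v$.*

*Proof.* See Appendix B. □

The idea is to average utility separately over the winning and losing events, and then to take back whatever the bidder has gained. Baik and Hwang (2021) use this technique with linear utility. With concave utility it matters how the gain is taken back, because lowering the winning payoff raises $\Delta_d(w)$ and so tempts higher types. We lower the losing payoff first.

The second step concerns a single bidder with finitely many equally likely values.

**Proposition 2 (Rearrangement).** *There is a compact set $K\subset[0,\infty)\times(-\omega,\infty)$, depending only on $u$ and $\bar v$, with the following property. Let $v_1<\dots<v_N$ lie in $[0,\bar v]$. Let $c_k$ be proper at $v_k$, and suppose that*
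$$V(c_k,v_k)\ge0\quad\text{and}\quad V(c_k,v_k)\ge V(c_j,v_k)\qquad\text{for all }j<k.\tag{2}$$
*Then there are contracts $c_k^*$, proper at $v_k$ and with $(w_k^*,l_k^*)\in K$, such that*

*(a) $V(c_k^*,v_k)\ge\max\{0,V(c_j^*,v_k)\}$ for all $j$ and $k$;*

*(b) $\sum_kr(c_k^*)\ge\sum_kr(c_k)$;*

*(c) $x^*\le Mx$ coordinatewise, for some doubly stochastic matrix $M$.*

*Proof.* See Appendix B. □

The proof maximizes revenue subject to (2) and (c). At the maximum, each value is indifferent between its own contract and the one just below. If a low value preferred a higher contract, the seller could rotate the contracts in between and charge more. Condition (c) is what permits many bidders: the seller can implement $M$ by garbling one bidder's report, and the distribution of reports facing the others does not change.

The third step applies Proposition 2 to a random sample of types. Call a joint distribution of $\big((v_i,c_i)_{i\le n},S\big)$, with $S\in\mathcal S$, a *configuration* if it has the following properties.

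**C1.** The pairs $(v_i,c_i)$ are independent, and $\Pr(i\in S\mid v_i,c_i)$ is the winning probability of $c_i$.

**C2.** Almost surely, $v_i\in[0,\bar v]$, the contract $c_i$ is proper at $v_i$, and its payoffs $(w,l)$ at $v_i$ lie in $K_i$.

**C3.** For all $(v,c)$ and $(v',c')$ in the support of the law $\pi_i$ of $(v_i,c_i)$, we have $V_i(c,v)\ge\max\{0,V_i(c',v)\}$.

**Proposition 3 (Approximation).** *Suppose a downward feasible mechanism has revenue $R$, and let $\varepsilon>0$. There is a configuration with $\sum_i\mathbb E\,r(c_i)\ge R-\varepsilon$ in which the law of each $v_i$ is within Lévy–Prokhorov distance $\varepsilon$ of $F_i$.*

*Proof.* See Appendix B. □

*Proof of Theorem 1.* (i) Let $R^*$ be the supremum of revenue over downward feasible mechanisms. Participation implies $\mathbb EZ\ge0$ for every type, so $R^*\le n\bar v$. Proposition 3 gives configurations whose value marginals converge to the $F_i$ and whose revenues have lower limit at least $R^*$. By C2 they are supported on one compact set, so a subsequence converges weakly.

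The limit is again a configuration. Independence and C2 pass to weak limits. The rest of C1 says that $\mathbb E[(\mathbf 1_{\{i\in S\}}-x(c_i))\varphi(v_i,c_i)]=0$ for every continuous $\varphi$. Property C3 says that $\pi_i\times\pi_i$ is concentrated on a fixed closed set. Both statements pass to the limit. The limit has value marginals $F_i$ and revenue at least $R^*$.

Choose a measurable map $c_i(v,s)$ such that $(v_i,c_i(v_i,s_i))$ has law $\pi_i$. By compactness, the section of $\operatorname{supp}\pi_i$ at each $v\in\operatorname{supp}F_i$ is nonempty. Changing $c_i$ on a null set, we may therefore assume that $(v,c_i(v,s))\in\operatorname{supp}\pi_i$ for every type.

Given the reports, draw $S$ from its conditional law given $(v_j,c_j)_{j\le n}$, and charge the payments specified in the contracts. By C1, every report outside a null set $E_i$ wins with the probability specified in its contract. If bidder $i$ alone reports in her set $E_i$, let her win with that probability and let nobody else win. If several bidders do so, let nobody win. These changes do not affect the lotteries of reports outside the sets $E_i$.

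Every report now yields its contract. By C3, the mechanism is a feasible win–lose auction, and its revenue is at least $R^*$.

(ii) Take a solution of (P). Keep its allocation, and replace the payments of each type of bidder $i$ by those of Proposition 1. The construction is measurable and keeps payments within the required bounds. The new mechanism is downward feasible. If the conclusion of (ii) failed, it would earn strictly more, contradicting (i). □

## 4 Optimal auctions: virtual values and full insurance

### 4.1 Expected utility and virtual values

Suppose that all bidders maximize expected utility. The seller can then draw $s_i$ on the bidder's behalf without changing revenue or violating any constraint. In this subsection we therefore consider mechanisms that ignore $s_i$.

Suppose also that each $F_i$ has finite support. For a given bidder, let the values be $v_1<\dots<v_m$, with probabilities $f_1,\dots,f_m$. A *downward flow* $\mu$ assigns to each bidder nonnegative numbers $\mu_{kj}$, $0\le j<k\le m$. The number $\mu_{kj}$ is a multiplier on the constraint that $v_k$ does not imitate $v_j$, and $j=0$ stands for participation. For $I\in\{0,1\}$ and $t<\omega$, define
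$$G_k(I,t)=t+\frac1{f_k}\Big[\sum_{j<k}\mu_{kj}\,u(v_kI-t)-\sum_{j>k}\mu_{jk}\,u(v_jI-t)\Big].$$
Let $\Phi_k(I)=\sup_tG_k(I,t)$, and define the *virtual value* $\psi_k=\Phi_k(1)-\Phi_k(0)$. Write $\Phi^i$ and $\psi^i$ for these quantities at the random value of bidder $i$, and put
$$B(\mu)=\sum_i\mathbb E\,\Phi^i(0)+\mathbb E\max_{S\in\mathcal S}\sum_{i\in S}\psi^i .$$
We set $B(\mu)=\infty$ if some supremum is infinite.

**Proposition 4.** *The optimal revenue equals $\min_\mu B(\mu)$, taken over downward flows. A feasible mechanism has revenue $B(\mu)$ if and only if*

*(a) the winner set almost surely maximizes the sum of virtual values;*

*(b) each payment almost surely maximizes $G_k(I,\cdot)$; and*

*(c) every constraint with $\mu_{kj}>0$ binds.*

*Hence a feasible mechanism is optimal if and only if (a)–(c) hold for some downward flow.*

*Proof.* See Appendix C. □

The function $B$ is convex and has finitely many arguments, so this is a finite-dimensional solution of the problem. Unlike Myerson's ironed virtual values, the $\psi_k$ need not produce a monotone allocation.

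**Example 2.** There is one buyer, with $u'(z)=\max\{e^{-z},1/10\}$. Let
$$L=\ln\tfrac{15}4,\qquad U_3=\tfrac{13}{45}+\tfrac{16}{135}L\approx0.4455,\qquad z_3=-\ln(1-U_3).$$
The table gives the environment, an optimal menu and a minimizing flow. The columns $f_k$ and $\mu_{k,k-1}$ are to be divided by $\sum_kf_k$, and all other multipliers are zero.

| $k$ | $v_k$ | $f_k$ | $x_k$ | $w_k$ | $l_k$ | $\mu_{k,k-1}$ |
|---|---|---|---|---|---|---|
| 1 | $\ln3$ | $11/15$ | $1/2$ | $\ln2$ | $-\ln(3/2)$ | $77/45$ |
| 2 | $\ln15$ | $4/15$ | $4/9$ | $\ln(10/3)$ | $-\ln(6/5)$ | $11/9$ |
| 3 | $\ln45+\frac83L$ | $1-U_3$ | $1$ | $z_3$ | $z_3$ | $1$ |

Appendix C shows that every optimal mechanism has $x_1=1/2>4/9=x_2$. So no argument that restricts attention to monotone allocations can solve problem (P). □

### 4.2 Full insurance

We return to general $\rho_i$. Suppose that $u_i$ is twice continuously differentiable, with absolute risk aversion $A_i=-u_i''/u_i'$. Suppose that $F_i$ has a continuous positive density $f_i$ on its support $[a_i,b_i]$, and let $h_i=(1-F_i)/f_i$.

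With linear utility, the relevant objective is the following function of the interim winning probabilities (Gershkov et al., 2022):
$$\Pi(X)=\sum_i\mathbb E\big[v_iX_i-h_i(v_i)\,g_i(X_i)\big].$$
We assume in this subsection that, among the interim probabilities that mechanisms can induce, $\Pi$ has a maximizer $X^*$ in which each $X_i^*$ is a nondecreasing function of $v_i$ alone. Put $z_i^*(v)=\int_{a_i}^vg_i(X_i^*(y))\,dy$.

**Proposition 5.** *(i) Suppose that, for all $i$, all $v\in[a_i,b_i]$ and all $x\in[0,1]$,*
$$A_i(0)\,h_i(v)\,g_i(x)\big(1-g_i(x)\big)\ \le\ x-g_i(x).\tag{3}$$
*Then the full insurance auction with winning probabilities $X^*$ and payoffs $z^*$ is optimal.*

*(ii) Suppose that, for some $i$ and some interior $v$ at which $X_i^*$ is continuous,*
$$A_i\big(z_i^*(v)\big)\,h_i(v)\,g_i(x)\big(1-g_i(x)\big)\ >\ x-g_i(x),\qquad\text{where }x=X_i^*(v).$$
*Then no full insurance auction is optimal.*

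*Proof.* See Appendix C. □

A gap between the winning and losing payoffs lowers the winner's marginal utility, and with it the rent of higher types. The left side of (3) measures this benefit. The right side measures the risk premium that the seller must pay for the gap.

With linear utility the benefit vanishes, and we recover the full insurance result of Gershkov et al. (2022). With expected utility the premium vanishes to first order, which agrees with the finding of Maskin and Riley (1984) that full insurance is not optimal. Between these cases, full insurance can survive substantial curvature. For instance, with uniform values on $[0,1]$ and $g(x)=x^2$, condition (3) holds whenever $A(0)\le1/2$.

## 5 Discussion

### 5.1 Related literature

**Expected-utility bidders.** Matthews (1983) studies constant absolute risk aversion. Maskin and Riley (1984) allow more general preferences, including some in which the good has no monetary equivalent, and give conditions under which deterministic payments are optimal. Theorem 1 treats the monetary case, without symmetry or distributional conditions. Bhalgat et al. (2011) give algorithms for asymmetric bidders. Fu et al. (2013) obtain two-priced optimal auctions for capacitated utility, which lies outside Assumption U.

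**Global incentive constraints.** The closest work is Moore (1984) and its development by Matthews and Moore (1987) in a model of warranties. From them we take the plan of imposing all downward constraints and verifying the upward ones afterwards, and the fact that two utility curves cross at most twice. Matthews and Moore also find non-monotone allocations. To our knowledge these papers assume expected utility and finitely many types, and we claim no novelty in the environments that they cover. Our proof replaces Lagrange multipliers and a given cost of supply by rearrangement within each bidder. This is what accommodates asymmetric competition and the nonconvexity created by probability weighting. Yang (2025) proves that downward constraints suffice in a single-agent quasilinear model.

**Non-expected utility.** Bose et al. (2006) and Gershkov et al. (2022) derive full insurance under linear utility, and Andreyanov et al. (2026) solve regular asymmetric cases of the latter model. Chawla et al. (2018) reduce a single-buyer problem with probability weighting to binary lotteries. Baik and Hwang (2021) show that win–lose transfers are optimal for maxmin bidders with linear utility and a given allocation rule. Inequality (4) below is the counterpart of their Proposition 2.

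**Techniques.** Garbling by a doubly stochastic matrix is familiar from the majorization approach (Kleiner et al., 2021). Substituting sampled types for reports is related to Hartline et al. (2011). Configurations are a form of distributional strategies (Milgrom and Weber, 1985). Proposition 4 follows the duality method of Cai et al. (2016), with Theorem 1 showing that downward flows suffice.

### 5.2 Conclusion

Under nonincreasing absolute risk aversion, an optimal auction exists and needs only an entry fee and a price for each bid. Upward incentive constraints do not affect its revenue. Neither conclusion requires symmetry, regularity or expected utility.

We do not obtain a closed form for the allocation in general, and outside expected utility the equilibrium may use mixed strategies. Continuity of $g$ excludes $\varepsilon$-contamination. Finally, the restriction to static mechanisms matters outside expected utility, since Ahn et al. (2026) show that multistage lotteries can extract almost the whole surplus from a buyer who distorts probabilities.

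## Appendix A. Proofs for Section 2

We record the consequences of Assumptions U and W that are used below.

**Lemma A.1.** *(i) For $\lambda\in\Lambda$, bounded $Y$ and uniform $\xi$, we have $\mathbb E[\lambda(\xi)Y]\ge\int\lambda q_Y$. Equality holds if $Y=q_Y(\xi)$, and such a $\xi$ exists after enlarging the probability space. In particular, $\rho(Y)\le\mathbb EY$.*

*(ii) The function $g$ is nondecreasing, $g(x)\le x$, and $\beta(x):=(1-x)/(1-g(x))$ is nonincreasing on $[0,1)$.*

*(iii) For $d\ge0$, the map $y\mapsto u(u^{-1}(y)+d)$ is convex. Hence $u(z)=\mathbb Eu(Z)$ implies $\mathbb Eu(Z+d)\ge u(z+d)$, under any probability measure.*

*(iv) The ratio $u'(v-p)/u'(v-p')$ is nonincreasing in $v$ if $p\ge p'$, and nondecreasing in $v$ if $p\le p'$.*

*Proof.* Part (i) is the Hardy–Littlewood rearrangement inequality. For its last claim, take $\xi$ independent of $Y$.

For (ii), monotonicity of $g$ is immediate. The average of $\lambda$ over $(0,1-x)$ is at least one and is nondecreasing in $x$. Its supremum over $\Lambda$ is $1/\beta(x)$.

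By log-convexity, $u'(z+d)/u'(z)$ is nondecreasing in $z$, which gives (iv). This ratio is also the derivative of the map in (iii) at $y=u(z)$. Jensen's inequality completes the proof. □

## Appendix B. Proofs for Section 3.2

*Proof of Proposition 1.* Let
$$Z=vI-t,\quad Y=u(Z),\quad U=\rho(Y),\quad z=u^{-1}(U),\quad \underline z=\operatorname{ess\,inf}Z,\quad\gamma=g(x).$$
Then $\underline z\le z\le\mathbb EZ$. If $x=0$, the contract with $w=l=z$ has all the required properties. Suppose $x>0$, and define
$$u(\hat w)=\mathbb E[Y\mid I=1],\qquad u(\hat l)=\mathbb E[Y\mid I=0],$$
with $\hat l=\hat w$ if $x=1$. By Jensen's inequality, $x\hat w+(1-x)\hat l\le\mathbb EZ$.

**Step 1: construction.** Take a uniform $\xi$ that is independent of $Y$ given $I$, with $\{\xi>1-x\}=\{I=1\}$. Then
$$\mathbb E[\lambda(\xi)Y]=\gamma_\lambda u(\hat w)+(1-\gamma_\lambda)u(\hat l),\qquad\gamma_\lambda=\int_{1-x}^1\lambda .$$
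Letting $\gamma_\lambda\to\gamma$ and using Lemma A.1(i), we obtain
$$U\le\gamma u(\hat w)+(1-\gamma)u(\hat l).\tag{4}$$

If $\hat w\le z$, set $w=l=z$. Otherwise, start from $(w,l)=(\hat w,\min\{\hat w,\hat l\})$, where $\gamma u(w)+(1-\gamma)u(l)\ge U$ by (4) or by $\hat w>z$. Lower $l$ to $\underline z$, and then lower $w$ to $\underline z$. Stop at the first point at which $\gamma u(w)+(1-\gamma)u(l)=U$. Such a point exists because $u(\underline z)\le U$.

In both cases the contract is proper, (a) holds, and
$$w\ge\hat w\quad\text{or}\quad l=\underline z.\tag{5}$$
The payments are admissible, since $p=v-w\le\bar v$ and $-l\le-\underline z\le\sup t$.

We have $r(c)-\mathbb Et=\mathbb EZ-xw-(1-x)l\ge0$, which is (c). Suppose that $u$ is strictly concave and equality holds. In the first case, $Z$ must be constant. In the second case, $Z$ must be constant on each of the two events, and $\hat l=l\le w=\hat w$. Either way, the lottery was already a proper contract.

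**Step 2: higher values.** Fix $d\ge0$ and $\lambda\in\Lambda$. Choose a uniform $\xi$ such that $u(Z+dI)$ equals its quantile function evaluated at $\xi$. Put $L=\lambda(\xi)$ and $\kappa=\mathbb E[LI]$. By Lemma A.1(i), we have $\kappa\ge\gamma$ and $\mathbb E[LY]\ge U$, and it suffices to prove
$$\mathbb E[L\,u(Z+dI)]\ge V(c,v+d).$$
If $\kappa=0$, then $\gamma=0$, and this inequality reads $\mathbb E[LY]\ge U$.

Suppose $\kappa>0$, and define $w_L$ by $\kappa u(w_L)=\mathbb E[LIY]$. On $\{I=1\}$, $Y$ is a nondecreasing function of $\xi$, and $L$ is a nonincreasing one. Their conditional covariance is therefore nonpositive, so $w_L\le\hat w$. Lemma A.1(iii), applied to the measure with density $LI/\kappa$, gives
$$\mathbb E[LI\,u(Z+d)]\ge\kappa\,u(w_L+d).$$

If $w_L\le w$, then
$$\mathbb E[L\,u(Z+dI)]\ge\mathbb E[LY]+\kappa\Delta_d(w_L)\ge U+\gamma\Delta_d(w).$$
If $w_L>w$, then $w<\hat w$, so $l=\underline z$ by (5). Hence
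$$\mathbb E[L\,u(Z+dI)]\ge\kappa u(w+d)+(1-\kappa)u(l)\ge\gamma u(w+d)+(1-\gamma)u(l).$$
In both cases, (1) gives (b). □

The proof of Proposition 2 uses some local changes to a contract. Define
$$J(w,l)=\int_l^w\Big(1-\frac{u'(y)}{u'(l)}\Big)dy\qquad(w\ge l).$$
Then $0\le J\le w-l$, and $J$ is nondecreasing in $w$ and nonincreasing in $l$.

Let $z_0$ be the infimum of the points beyond which $u'$ is constant, with $z_0=\infty$ if there are none. By log-convexity, $u'$ is strictly decreasing below $z_0$. Call a contract *tidy at $v$* if either $w=l$, or
$$0<x<1,\qquad l<w\le z_0,\qquad J(w,l)\le\bar v .$$
When $x\in\{0,1\}$, one of the two payoffs is irrelevant, and we set it equal to the other.

**Lemma B.1.** *Let $c$ be proper at $v\in[0,\bar v]$, with $V(c,v)=u(z)$.*

*(i) Suppose $0<x<1$ and $w>l$. Lowering $w$ and raising $l$ at constant own utility, while keeping $w\ge l$, weakly raises revenue. A small such change strictly raises revenue if $u'(w)<u'(l)$.*

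*(ii) For each $x'\le x$ there is a contract $c'=(x',p,l')$, proper at $v$, with the same utility at $v$ and weakly lower utility at higher values. It satisfies $r(c')\ge r(c)-v(x-x')$. If $J(w,l')\ge v$, then $r(c')\ge r(c)$.*

*(iii) There is a tidy contract with the same utility at $v$, weakly lower utility at higher values, weakly lower winning probability and weakly higher revenue.*

*(iv) There is a compact set $K\subset[0,\infty)\times(-\omega,\infty)$ containing the payoffs $(w,l)$ of all tidy contracts with $z\in[0,\bar v]$.*

*Proof.* (i) Write $\gamma=g(x)$. Along the change, the derivative of $xw+(1-x)l$ with respect to $w$ is
$$x-\frac{(1-x)\gamma}{1-\gamma}\cdot\frac{u'(w)}{u'(l)} .$$
Since $\gamma\le x$, this is nonnegative, and it is positive if $u'(w)<u'(l)$.

(ii) If $w=l$, take $l'=l$. Otherwise $0<x<1$, and $\Gamma:=u(w)-u(z)>0$. Define $l'$ by
$$(1-g(x'))\big(u(w)-u(l')\big)=\Gamma .$$
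Then $l'\in[l,z]$, and $l'$ is continuous in $x'$. Own utility is unchanged, and by (1) the utility of higher values weakly falls. Revenue is
$$r(c')=v-w+\Gamma\,\beta(x')\,\chi(l'),\qquad\chi(y):=\frac{w-y-v}{u(w)-u(y)},$$
and
$$\chi'(y)=\frac{u'(y)\,\big(J(w,y)-v\big)}{\big(u(w)-u(y)\big)^2}.$$
If $J(w,l')\ge v$, then $\chi$ is nonnegative and nondecreasing on $[l,l']$. Since $\beta(x')\ge\beta(x)$, we get $r(c')\ge r(c)$.

The same calculation with $v$ replaced by $0$ gives $x'w+(1-x')l'\le xw+(1-x)l$ in all cases. This is the inequality $r(c')\ge r(c)-v(x-x')$.

(iii) If $w>\max\{z_0,z\}$, use (i) to lower $w$ to that level. This leaves every $\Delta_d(w)$ unchanged, because $u$ is affine above $z_0$. If now $J(w,l)>v$, use (ii) to lower $x$ until $J(w,l')=v$ or $x'=0$. In the latter case, set $w=l'$.

(iv) We have $w\ge z\ge0$ and $l\le z\le\bar v$, so only contracts with $w>l$ need attention.

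If $z_0<\infty$, then $w\le z_0$. If $z_0=\infty$, then $J(w,l)\ge J(w,\bar v)\to\infty$ as $w\to\infty$. Thus $w$ is bounded.

Next, $u'(l)\to\infty$ as $l\downarrow-\omega$. For finite $\omega$ this is assumed. For $\omega=\infty$ it follows from log-convexity, since $z_0\ge0$ means that $u'$ is not constant. By monotone convergence, $J(w,l)\ge J(0,l)\to\omega>\bar v$ as $l\downarrow-\omega$. Thus $l$ stays away from $-\omega$. □

*Proof of Proposition 2.* Let $\mathcal X$ be the set of nonnegative vectors bounded above by $Mx$ for some doubly stochastic $M$, where $x$ is the given vector of winning probabilities. This set is compact. It is closed under lowering coordinates and under multiplication by doubly stochastic matrices.

Call a list of contracts *admissible* if its $k$th contract is proper at $v_k$ for every $k$, the list satisfies (2), and its winning probabilities lie in $\mathcal X$. The given list is admissible.

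**Step 1: a tidy maximizer exists.** Take any admissible list, and process $k=1,\dots,N$ in order. Lower $w_k$, and once it reaches $l_k$ lower both, until one of the constraints of $v_k$ in (2) binds. This happens by the time $w_k=0$. Admissibility is preserved, and revenue does not fall.

Let $u(z_k)=V(c_k,v_k)$. Since $w_j\ge z_j$, equation (1) gives $V(c_j,v_k)\le u(z_j+v_k-v_j)$ for $j<k$. By induction, $0\le z_k\le v_k-v_1\le\bar v$.

Now apply Lemma B.1(iii) to every contract. The result is an admissible tidy list with payoffs in $K$ and no less revenue. Admissible lists with payoffs in $K$ form a compact set, so total revenue has a maximizer over all admissible lists. Applying the same procedure to a maximizer, we may take it to be tidy with payoffs in $K$.

From now on, $(c_k)$ denotes this maximizer. Write $U_k=V(c_k,v_k)$ and $\gamma_k=g(x_k)$. Properties (b) and (c) hold, and it remains to prove (a). We prove the following statement by induction on $a$.

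**(H$_a$)** *$V(c_j,v_k)\le U_k$ for all $j\le a$ and all $k$, and $V(c_{k-1},v_k)=U_k$ for $2\le k\le a$.*

Statement (H$_1$) follows from (2). Assume (H$_{a-1}$), and put $j=a-1$.

**Step 2: $V(c_j,v_a)=U_a$.** Suppose instead that $V(c_j,v_a)<U_a$. Then $U_a>0$. Some constraint of $v_a$ must bind, since otherwise the seller could slightly lower both payoffs of $c_a$. Hence $V(c_b,v_a)=U_a$ for some $b<j$. For $v\ge v_b$, define
$$D(v)=\gamma_ju(v-p_j)+(1-\gamma_j)u(l_j)-\gamma_bu(v-p_b)-(1-\gamma_b)u(l_b).$$
For $v\ge v_j$, this equals $V(c_j,v)-V(c_b,v)$. So $D(v_j)\ge0>D(v_a)$, and there is $v^*\in(v_j,v_a)$ with $D'(v^*)<0$. Note that
$$D'(v)=\gamma_ju'(v-p_j)-\gamma_bu'(v-p_b).$$

*Case A: $p_j<p_b$.* By Lemma A.1(iv), $D'<0$ on $[v_b,v^*]$. Hence $D(v_b)>D(v_j)\ge0$.

If $c_j$ is proper at $v_b$, this says that $V(c_j,v_b)>U_b$. If it is not, then $l_j>v_b-p_j>w_b\ge l_b$, and again $V(c_j,v_b)>U_b$. Both conclusions contradict (H$_{a-1}$).

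*Case B: $p_j\ge p_b$.* By Lemma A.1(iv), $D'<0$ on $[v^*,\infty)$. For every $k\ge a$, it follows that
$$V(c_j,v_k)<V(c_b,v_k)\le U_k .$$
So any small change to $c_j$ that preserves its utility at $v_j$ respects the constraints of the higher values.

First, $w_j=l_j$. Otherwise tidiness gives $0<x_j<1$ and $u'(w_j)<u'(l_j)$, and Lemma B.1(i) strictly raises revenue.

Second, $x_j\ge x_b$. Otherwise, raise $x_j$ by a small $\varepsilon$ while keeping its payoffs, and lower $x_b$ by $\varepsilon$ using Lemma B.1(ii). The new probabilities lie in $\mathcal X$, and all own utilities are unchanged. The list remains admissible, and revenue rises by at least $\varepsilon(v_j-v_b)>0$.

Thus $\gamma_j\ge\gamma_b$. Together with $p_j\ge p_b$ and concavity, this gives $D'\ge0$ everywhere, a contradiction.

**Step 3: no value strictly prefers $c_a$.** Suppose otherwise, and let $m$ be the largest index with $V(c_a,v_m)>U_m$. By (2), $m<a$.

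Apply Proposition 1 to the lottery $c_a$ at the value $v_m$. Lower both payoffs of the resulting contract slightly, keeping its utility at $v_m$ above $U_m$. This produces a contract $\tilde c$ that is proper at $v_m$, has winning probability $x_a$, and satisfies
$$r(\tilde c)>r(c_a),\qquad V(\tilde c,v_k)\le V(c_a,v_k)\le U_k\quad\text{for all }k>m.$$

Give $\tilde c$ to $v_m$, and give $c_{k-1}$ to $v_k$ for $m<k\le a$. By (H$_{a-1}$) and Step 2, each $v_k$ still obtains at least $U_k$. By (H$_{a-1}$), no $v_k$ obtains more than $U_k$ from any of $c_1,\dots,c_{a-1}$. The contracts above $a$ have not moved, and the winning probabilities have only been permuted.

The new list is therefore admissible and earns strictly more, a contradiction. This proves (H$_a$), and (H$_N$) gives (a). □

*Proof of Proposition 3.* Fix a small $\delta>0$. Let $X_i(\theta)$ and $T_i(\theta)$ be the interim winning probability and expected payment in the given mechanism.

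**Step 1: sampling.** For each bidder, draw $N$ independent types $\theta_i^1,\dots,\theta_i^N$. Let $y_i^k$ be the winning probability of $\theta_i^k$ when every rival reports a uniformly chosen member of her own sample.

Given $\theta_i^k$, the variable $y_i^k$ has mean $X_i(\theta_i^k)$. It is a function of $(n-1)N$ independent draws, each of which can change it by at most $1/N$. For $n\ge2$, the bounded differences inequality (McDiarmid, 1989) gives
$$\Pr\big(|y_i^k-X_i(\theta_i^k)|>\delta\big)\le2e^{-2\delta^2N/(n-1)}.$$
For $n=1$ there is no error. By a union bound and the law of large numbers, for large $N$ there are samples such that, for every $i$:

- $|y_i^k-X_i(\theta_i^k)|\le\delta$ for all $k$;
- the sample mean of $T_i$ is at least $\mathbb ET_i-\delta$;
- the empirical distribution of values is within $\delta$ of $F_i$.

Fix such samples, and order each one by value.

**Step 2: contracts.** Apply Proposition 1 to the interim lottery of each sampled type in the original mechanism. The resulting contracts satisfy (2), by downward feasibility. Use Lemma B.1(ii) to lower each winning probability to $\min\{X_i(\theta_i^k),y_i^k\}$. This preserves (2) and costs at most $\delta\bar v$ per contract.

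The sampled values may coincide. To separate them, add $\delta_k>0$ to both payoffs of the $k$th contract. Choose $\delta_N=\delta$, and then $\delta_{N-1},\dots,\delta_1$ successively so small that every inequality in (2) becomes strict. Holding each $(x,w,l)$ fixed, we can then make the values strictly increasing by moving each by at most $\delta$ within $[0,\bar v]$, without violating (2). These changes cost at most $2\delta$ per contract.

Proposition 2 now gives contracts that satisfy C2 and C3, with winning probabilities $x_i^*\le M_iy_i$ for a doubly stochastic $M_i$.

**Step 3: allocation.** Give each bidder an independent uniform index $k$, together with the corresponding value and contract. Independently across bidders, replace the index $k$ by $k'$ with probability $M_i(k,k')$. Run the original allocation rule on the sampled types with these new indices.

Since $M_i$ is doubly stochastic, each new index is uniform. Index $k$ of bidder $i$ therefore wins with probability $(M_iy_i)_k$. Removing her from the winner set with a suitable probability lowers this to $x_{ik}^*$, and the winner set remains in $\mathcal S$. Thus C1 holds.

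Revenue is at least $R-n(3+\bar v)\delta$, and each value marginal is within $2\delta$ of $F_i$. Taking $\delta$ small completes the proof. □

## Appendix C. Proofs for Section 4

*Proof of Proposition 4.* Add to revenue the slack of each downward and participation constraint, weighted by $\mu_{kj}$. Collecting terms by report shows that this Lagrangian is the expectation of the sum, over bidders, of $G_k(I,t)$ at the realized value and outcome. Its supremum over all mechanisms is $B(\mu)$, by maximization at each value profile. Hence a feasible mechanism earns at most $B(\mu)$, with equality exactly under (a)–(c).

Identify a mechanism with the distribution of outcomes that it assigns to each value profile. Mechanisms then form a convex set on which revenue and the constraints are affine. The mechanism that sells nothing and pays positive, strictly increasing subsidies satisfies all downward and participation constraints strictly.

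A concave program with finitely many constraints, a finite value and a strictly feasible point has Lagrange multipliers (Luenberger, 1969, Section 8.3). So some $B(\mu)$ equals the supremum of revenue over downward feasible mechanisms. By Theorem 1, this is the optimal revenue. □

*Verification of Example 2.* The utility index is $u(z)=1-e^{-z}$ for $z\le\ln10$, and $u(z)=\frac9{10}+\frac1{10}(z-\ln10)$ above that point.

The three own utilities are $0$, $1/5$ and $U_3$. Type 2 obtains $1/5$ from contract 1. Type 3 obtains $U_3$ from contract 2, and $\frac15+\frac1{20}(v_3-v_2)\approx0.4312<U_3$ from contract 1. Type 1 obtains $-1/3$ from contract 2. Contract 3 gives types 1 and 2 a negative payoff, since $z_3\approx0.59<v_3-v_2\approx4.62$. So the menu is feasible, and (c) holds.

By Lemma A.1(iii), $G_k(I,\cdot)$ is concave as a function of $y=u(v_kI-t)$. It is strictly concave where the payoff is below $\ln10$. The first-order conditions therefore identify unique maximizers. For $k=1,2$, they are
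$$f_k=\mu_{k,k-1}u'(w_k)-\mu_{k+1,k}\,u'(w_k+v_{k+1}-v_k)=(\mu_{k,k-1}-\mu_{k+1,k})\,u'(l_k).$$
They hold because
$$\tfrac{11}{15}=\tfrac{77}{45}\cdot\tfrac12-\tfrac{11}9\cdot\tfrac1{10}=\tfrac{22}{45}\cdot\tfrac32,\qquad\tfrac4{15}=\tfrac{11}9\cdot\tfrac3{10}-\tfrac1{10}=\tfrac29\cdot\tfrac65 .$$
For $k=3$, the condition is $f_3=u'(z_3)$, which also holds. This gives (b).

The virtual values are
$$\psi_1=\ln3-\ln3+\tfrac{15}{11}\Big(\tfrac{77}{45}-\tfrac{11}9\cdot\tfrac75\Big)=0,$$
$$\psi_2=\ln15-\ln4+\tfrac{15}4\Big(\tfrac{11}9\cdot\tfrac9{10}-\tfrac{11}{10}-\tfrac4{15}L\Big)=0,$$
and $\psi_3=v_3>0$. So (a) holds, and the menu is optimal.

Every optimal mechanism must satisfy (b) and (c) for this flow. Condition (b) fixes the payoffs. The two binding constraints of types 1 and 2 then force $x_1=1/2$ and $x_2=4/9$. □

*Proof of Proposition 5.* **Step 1: a revenue bound.** Consider a downward feasible win–lose auction. The certainty equivalent $z(v)$ of a truthful bidder does not depend on $s$. It is nonnegative and nondecreasing. By (1), wherever $z$ is differentiable,
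$$z'(v)\ge g(x)\,\frac{u'(w)}{u'(z)}$$
for every contract assigned to $v$. Monotonicity also gives $\mathbb Ez\ge\mathbb E[hz']$. Let $\sigma=xw+(1-x)l-z$ be the risk premium. The bidder's expected payment is then
$$\mathbb E[vx-\sigma-z]\ \le\ \mathbb E\Big[vx-\sigma-h\,g(x)\frac{u'(w)}{u'(z)}\Big].\tag{6}$$
In particular, no feasible full insurance auction earns more than $\Pi(X^*)$.

The auction with winning probabilities $X^*$ and payoffs $z^*$ earns exactly $\Pi(X^*)$. It is also feasible. Indeed, if $v$ reports $v'$ and $\gamma'=g(X^*(v'))$, then her utility is at most
$$\gamma'u\big(z^*(v')+v-v'\big)+(1-\gamma')u\big(z^*(v')\big)\le u\big(z^*(v')+\gamma'(v-v')\big)\le u\big(z^*(v)\big).$$
For $v<v'$, the initial bound uses $g(1-x)\le1-g(x)$. The last inequality holds because $z^*$ is convex with subgradient $\gamma'$ at $v'$.

**Step 2: part (i).** Consider a contract with $x<1$, and write $\gamma=g(x)$ and $\delta=w-z\ge0$. Concavity gives $\gamma w+(1-\gamma)l\ge z$, and hence
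$$\sigma\ge\delta\,\frac{x-\gamma}{1-\gamma}.$$
Since $z\ge0$ and $A$ is nonincreasing, $u'(w)/u'(z)\ge1-A(0)\delta$. Condition (3) now implies
$$\sigma+h\gamma\,\frac{u'(w)}{u'(z)}\ge h\gamma .$$
For $x=1$, this holds with equality. By (6), the value of problem (R) is at most $\Pi(X^*)$. Theorem 1 gives the claim.

**Step 3: part (ii).** We change only the payments of bidder $i$. Write $\gamma(v)=g(X^*(v))$. Choose a nonzero, continuously differentiable function $\varphi\ge0$ supported on a small interval. By continuity, we can arrange that the strict inequality in (ii) holds on this interval and that $X^*$ is bounded away from one there.

For small $\eta>0$, let $z$ be the absolutely continuous solution of
$$z'=\gamma\,\frac{u'(z+\eta\varphi)}{u'(z)},\qquad z(a_i)=0.$$
It exists because the right side is measurable in $v$, locally Lipschitz in $z$, and lies in $[0,1]$. Set $w=z+\eta\varphi$. Where $\varphi>0$, define $l$ by $\gamma u(w)+(1-\gamma)u(l)=u(z)$. Elsewhere, set $l=z$.

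For small $\eta$, the payment $p(v)=v-w(v)$ is nondecreasing. Hence, for almost every $y>v$,
$$\frac{d}{dy}u(z(y))=\gamma(y)\,u'(y-p(y))\ge\gamma(v)\,u'(y-p(v)).$$
Integrating from $v$ shows that the auction is downward feasible.

We have $z=z^*+O(\eta)$ uniformly. Therefore, uniformly in $v$,
$$z'=\gamma\big(1-\eta\varphi A(z^*)\big)+o(\eta),\qquad\sigma=\eta\varphi\,\frac{X^*-\gamma}{1-\gamma}+o(\eta),$$
where terms containing $\varphi$ are zero outside its support. Since $\mathbb Ez=\mathbb E[hz']$, total revenue is
$$\Pi(X^*)+\eta\,\mathbb E\Big[\varphi\Big(h\gamma A(z^*)-\frac{X^*-\gamma}{1-\gamma}\Big)\Big]+o(\eta).$$
This exceeds $\Pi(X^*)$ for small $\eta$. By Theorem 1, so does the optimal revenue. Step 1 then rules out full insurance. □
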